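\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3truecm,hmargin=2.5truecm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title[Spectral covering of the AQRM]{Spectral covering of the asymmetric quantum Rabi model by $\eta$-shifted non-commutative harmonic oscillators: optimal range and rates}
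\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO) is called a covering of the asymmetric quantum Rabi model (AQRM) because a confluence $t=\alpha\beta\to\infty$ turns its Heun equation into the confluent Heun equation of the AQRM. We determine the effect of this confluence on the entire spectrum. Every eigenvalue converges, with its index and multiplicity, and we find the exact order of the largest error among the first $J$ eigenvalues, for all large $J$ and $t$. In particular, the first $J$ eigenvalues converge uniformly if and only if $J=o(t^{3/2})$. For the two-photon form of the covering the whole spectrum converges uniformly. The error is then asymptotic to an explicit multiple of $t^{-1/6}$ if $\eta\in\frac12\Z$, and of $t^{-1/3}$ otherwise. One ingredient is an exact count of eigenvalues, valid for all the models at once. For the original NCHO it shows that exactly two eigenvalues of each parity lie between consecutive exceptional values, with a double eigenvalue at an endpoint shared by the two adjacent intervals. We also obtain the convergence of partition functions and spectral zeta functions, and show that every Juddian solution of the AQRM lifts to the $\eta$-NCHO with no compatibility condition.
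\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\alpha,\beta>0$ with $\alpha\beta>1$ and $\eta\in\R$, the $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO) is the operator on $L^2(\R)\otimes\C^2$ given by
\[
Q^{(\eta)}=\mat{\alpha&0\\0&\beta}\Big(-\frac12\frac{d^2}{dx^2}+\frac{x^2}2\Big)+\mat{0&-1\\1&0}\Big(x\frac d{dx}+\frac12+2\eta i\sqrt{\alpha\beta-1}\Big).
\]
The case $\eta=0$ is the NCHO of Parmeggiani and Wakayama \cite{PW}, and the shift is due to Reyes-Bustos and Wakayama \cite{RW1}. On odd and on even functions, the eigenvalue problem becomes a Heun ODE with singular points $0$, $1$, $t=\alpha\beta$ and $\infty$ \cite{O,W,RW1}. This ODE contains a representation parameter $a$, equal to $1$ for even and $2$ for odd functions. For other values of $a$ one speaks of the $\eta$-NCHO of type $a$.

The asymmetric quantum Rabi model (AQRM) has the Hamiltonian
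\[
H^\eta_{\rm Rabi}=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\eta\sigma_x,
\]
where $a^\dag,a$ denote here the creation and annihilation operators and $\sigma_x,\sigma_z$ are Pauli matrices. Its eigenvalue problem is a confluent Heun ODE. Its degenerate eigenvalues occur only for $\eta\in\frac12\Z$ and belong to quasi-exact, or Juddian, solutions \cite{KRW}.

The main result of \cite{RW1}, which extends \cite{W}, is that the \emph{iso-parallel confluence process} carries the first ODE to the second. In this process $t$, $a$ and the spectral parameter go to infinity together. Only quasi-exact eigenvalues are followed through the limit in \cite{RW1}, and the lifting of a Juddian solution is proved there under the extra equation $4g^2N+\Delta^2=N(N+2\eta)$. The other eigenvalues, and the relation between the partition functions and spectral zeta functions of the two models, are left open.

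Nakahama \cite{N1,N2} later realized the models on weighted Bergman spaces. He proved that the eigenvalue problem of the $\eta$-NCHO is equivalent to that of a two-photon Rabi model whose level splitting depends on the eigenvalue (see also \cite{HS}), and he gave a simpler confluence of differential equations from the two-photon model to the AQRM. Special values of the spectral zeta functions of these models are studied in \cite{N3}, and the degeneracies of the two-photon model are classified in \cite{RW2}. As far as we know, the limit of the whole spectrum has not been estimated for either form of the covering.

In this paper we determine that limit and its speed. Let $E^Q_j$ be the $j$-th normalized eigenvalue of the $\eta$-NCHO along the confluence, and $E^R_j$ the $j$-th eigenvalue of $H^\eta_{\rm Rabi}+g^2$. Put $\theta=\frac12$ if $\eta\in\frac12\Z$ and $\theta=1$ otherwise. Our main result, Theorem \ref{thm:main}, is the two-sided estimate
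\begin{equation}\label{eq:main}
\max_{j\le J}|E^Q_j-E^R_j|\asymp
\begin{cases}
t^{-1}J^{(3-\theta)/2}, & J_0\le J\le t^{2/3},\\
t^{-\theta/3}, & t^{2/3}\le J\le t^{7/6},\\
(Jt^{-3/2})^{\theta}, & t^{7/6}\le J\le t^{3/2},\\
1, & t^{3/2}\le J\le\infty .
\end{cases}
\end{equation}
Thus the spectrum of the $\eta$-NCHO does not converge uniformly, and $t^{3/2}$ is the exact scale at which uniformity fails. For the two-photon covering the last two regimes disappear. The whole spectrum then converges uniformly, and Theorem \ref{thm:2p} gives the leading constant of the error.

The proofs rest on two results of independent interest. The first is an exact count of the eigenvalues below each exceptional value (Theorem \ref{thm:count}). For the symmetric Rabi model, such a count was recently obtained by Batchelor and Li \cite{BL}, who deduced Braak's counting rules \cite{Br} at the exceptional energies $N-g^2$ with $N\ge g^2+|\Delta|$. The rules can fail at lower energies \cite{La,BL}. As in \cite{BL}, we exclude non-Juddian exceptional eigenvalues and then vary $\Delta$. Our exclusion argument is different, and it covers every half-integer bias and every covering model. It gives the threshold $N+1>g^2+|\Delta|$ in their setting, and needs no threshold at all for the NCHO.

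The second is a quantization rule at high energy that is uniform in $t$ (Proposition \ref{prop:quant}). It has the form of the Landau--Zener--St\"uckelberg formula of physics \cite{SAN}, and we prove the version that we need. For a single fixed model, oscillatory asymptotics of large eigenvalues go back to Boutet de Monvel and Zielinski \cite{BZ}; see also \cite{CFZ} for the AQRM and \cite{Ia} for the two-photon model.

The paper has three parts. In Part \ref{part:1} we place all the models in one family of self-adjoint operators (Section \ref{sec:def}), describe its Heun picture (Section \ref{sec:heun}) and count its eigenvalues (Section \ref{sec:count}). In Part \ref{part:2} we state the main theorems (Section \ref{sec:iso}), estimate the eigenvalues at low and at high energy (Sections \ref{sec:var} and \ref{sec:mon}) and complete the proofs (Section \ref{sec:proof}). Part \ref{part:3} treats eigenfunctions and spectral zeta functions (Section \ref{sec:desc}) and the ascent of Juddian solutions (Section \ref{sec:asc}). References to \cite{RW1} follow the arXiv version of September 2022.

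\part{The covering family}\label{part:1}

\section{Definition and basic properties}\label{sec:def}

Let $\ell^2$ have the orthonormal basis $|n\rangle$, $n\ge0$, and let $\hat n|n\rangle=n|n\rangle$. For $g>0$ and $\gamma\ge0$ put
\begin{gather*}
c_n=\sqrt{(1+\gamma)n\,(g^2+\gamma(n-1))},\qquad S|n\rangle=c_{n+1}|n+1\rangle+c_n|n-1\rangle,\\
X=(1+2\gamma)\hat n+g^2+S,\qquad Y=(1+2\gamma)\hat n+g^2-S .
\end{gather*}
The $\hat n$-bound of $S$ is at most $2\sqrt{\gamma(1+\gamma)}<1+2\gamma$. Hence $X$ and $Y$ are self-adjoint on the domain of $\hat n$, bounded below, and have compact resolvent. Their graph norms are equivalent to that of $\hat n$, uniformly for bounded $\gamma$.

\begin{dfn}
For $D,\eta\in\R$ define the operator on $\ell^2\otimes\C^2$
\[
H_\gamma(D)=\mat{X+\eta&D\\D&Y-\eta}.
\]
Its eigenvalues, repeated with multiplicity, are denoted $E_0(\gamma,D)\le E_1(\gamma,D)\le\cdots$.
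\end{dfn}

The operator $H_0(\Delta)$ is $H^\eta_{\rm Rabi}+g^2$ written in an eigenbasis of $\sigma_x$. The spectrum does not depend on the sign of $D$. It does not depend on the sign of $\eta$ either, because $(-1)^{\hat n}$ exchanges $X$ and $Y$. Each $E_j$ is $1$-Lipschitz in $D$ and continuous in all the parameters. Continuity at $\gamma=0$ follows from
\begin{equation}\label{eq:rel}
|c_n(\gamma)-c_n(0)|\le C\sqrt\gamma\,n\qquad(\gamma\le1).
\end{equation}
For $\gamma>0$ the family is analytic of type (A) in $\gamma$, and it is always so in $D$. We shall use the resulting analytic eigenvalue branches and the first order perturbation formula \cite[Ch.~VII]{Ka}.

For $\gamma>0$ define $\kappa>0$, $t$ and $\mu$ by
\begin{equation}\label{eq:param}
\gamma=\sinh^2(\kappa/2),\qquad t=\coth^2\kappa,\qquad \mu=g^2/\gamma .
\end{equation}
Then $X$ and $Y$ equal $\cosh\kappa\,K_0\pm\frac12\sinh\kappa\,(K_++K_-)-\frac\mu2$, where $K_0=\hat n+\frac\mu2$, $K_+|n\rangle=\sqrt{(n+1)(n+\mu)}\,|n+1\rangle$ and $K_-=K_+^*$ generate a unitary lowest weight representation of $\mathfrak{sl}_2(\R)$. Up to an affine normalization, $H_\gamma(D)$ is therefore the Bergman space model of \cite{N2}. For $\mu=\frac12$ and $\mu=\frac32$ it is the even and the odd part of the asymmetric two-photon Rabi model.

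\begin{dfn}
Given $\alpha,\beta$ and $a>\frac12$, put $t=\alpha\beta$, $\mu=a-\frac12$ and $\epsilon=|\alpha-\beta|/(\alpha+\beta)$, and define $\gamma,g$ by \eqref{eq:param}. The (normalized) \emph{$\eta$-NCHO of type $a$} is
\[
Q=W^{-1/2}\big(H_\gamma(0)+\tfrac\mu2\big)W^{-1/2}-\tfrac\mu2,\qquad W=\mat{1&-\epsilon\\-\epsilon&1}.
\]
Its eigenvalues are denoted $E^Q_0\le E^Q_1\le\cdots$.
\end{dfn}

For real $E$ we have
\begin{equation}\label{eq:pencil}
Q-E=W^{-1/2}\big(H_\gamma(D(E))-E\big)W^{-1/2},\qquad D(E)=\epsilon\big(E+\tfrac\mu2\big).
\end{equation}
By the min-max principle, $E^Q_j-E$ and $E_j(\gamma,D(E))-E$ have the same sign. In particular $E^Q_j=E_j(\gamma,D(E^Q_j))$.

The Theorem of \cite[\S3]{N2} says in this notation that, for $a=1$ and $a=2$, the equation $H_\gamma(D(E))\psi=E\psi$ is equivalent under an invertible linear map to $Q^{(\eta)}f=\lambda f$ on even and on odd functions respectively, where
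\begin{equation}\label{eq:lambda}
\lambda=\frac{2\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta}\,\nu,\qquad \nu=2E+\mu .
\end{equation}
For general $a$, the next section shows that $Q$ has the Heun picture of the model of type $a$ in \cite{RW1}.

\section{Heun picture}\label{sec:heun}

Put $\tau=\gamma/(1+\gamma)$. Identify $|n\rangle$ with $d_nw^n$, where $d_0=1$ and $(d_{n+1}/d_n)^2=(g^2+\gamma n)/((1+\gamma)(n+1))$. Vectors of $\ell^2$ become holomorphic functions on $|w|<\tau^{-1/2}$, norm convergence implies locally uniform convergence, and
\begin{equation}\label{eq:XYw}
X=(w+1)\big[(1+\gamma+\gamma w)\partial_w+g^2\big],\qquad Y=(w-1)\big[(1+\gamma-\gamma w)\partial_w-g^2\big].
\end{equation}
When $\gamma=0$ we read $1/\tau$ as $\infty$ and $(1\pm\tau w)^{-\mu}$ as $e^{\mp g^2w}$.

With $p=E-\eta$ and $q=E+\eta$, the eigenvalue equation of $H_\gamma(D)$ is
\begin{equation}\label{eq:sys}
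(X-p)u+Dv=0,\qquad Du+(Y-q)v=0 .
\end{equation}
Its finite singular points are $\pm1$ and $\pm1/\tau$. Thus the eigenfunctions are exactly the nonzero solutions holomorphic on $|w|<1/\tau$. For $\gamma=0$ these have exponential type, since the coefficients of the first order system are bounded near infinity.

Solving the first order equations shows that $X$ and $Y$ have simple spectrum $\Z_{\ge0}$, with orthonormal eigenbases
\[
e_n={\rm const}\cdot(1+w)^n(1+\tau w)^{-n-\mu},\qquad f_n(w)=e_n(-w).
\]
We write $E^0_j=E_j(\gamma,0)$. These are the numbers $n+\eta$ and $n-\eta$, $n\ge0$, arranged in increasing order, so $E_j^0=j/2+O(1)$.

Next put
\[
s=4\gamma(1+\gamma),\qquad x=4g^2(1+\gamma),\qquad \omega=\frac{(1+2\gamma)(1+w)}{2(1+\gamma+\gamma w)},
\]
so that $s=1/(t-1)$ and $x=\mu s$ when $\gamma>0$. After removing the factor $(1+\tau w)^{-\mu}$ we get
\[
X=\omega\partial_\omega,\qquad Y=(\omega-1)\big[(1+s-s\omega)\partial_\omega-x\big].
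\]
Since $e_n$ corresponds to a multiple of $\omega^n$, the operator $Y$ is a Jacobi matrix in this basis:
\begin{equation}\label{eq:jac}
\begin{gathered}
Ye_n=-a_{n+1}e_{n+1}+b_ne_n-a_ne_{n-1},\\
a_n=\sqrt{(1+s)n(x+s(n-1))},\qquad b_n=(1+2s)n+x .
\end{gathered}
\end{equation}
The same formula gives $X$ in the basis $f_n$.

For $D\ne0$ the system \eqref{eq:sys} is equivalent to $(Y-q)(X-p)u=D^2u$. For $\gamma>0$ this is the Heun ODE
\begin{equation}\label{eq:heun}
u''+\Big(\frac{1-p}\omega-\frac q{\omega-1}+\frac{\mu+q}{\omega-t}\Big)u'+\frac{-p\mu\,\omega-\{(pq-D^2)(t-1)-p\mu\}}{\omega(\omega-1)(\omega-t)}\,u=0,
\end{equation}
and for $\gamma=0$ it is the confluent Heun ODE of the AQRM.

\begin{rem}
With $D=\epsilon\nu/2$, equation \eqref{eq:heun} is the Heun picture of the element $\mathcal R^{(\eta)}$ of \cite[\S\S3--4]{RW1}. Indeed, that element acts as $-8\{(Y-q)(X-p)-D^2\}/\sinh2\kappa$. The accessory parameter printed in \cite[Proposition 4.2]{RW1} is $-4$ times the expression in braces in \eqref{eq:heun}. This factor is the origin of the compatibility equation mentioned in the introduction.
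\end{rem}

\section{Spectral structure}\label{sec:count}

Let $N\in\Z_{\ge0}$ and $q\in\R$. Write $X_N,Y_N$ for the compressions of $X,Y$ to the span of $e_0,\dots,e_{N-1}$, and set
\[
\cJ_{N,q}=(N-X_N)^{1/2}(q-Y_N)(N-X_N)^{1/2},\qquad P_{N,q}(y)=\det(y-\cJ_{N,q}),
\]
with $P_{0,q}=1$. The matrix $\cJ_{N,q}$ is symmetric and tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. For $\gamma=0$, expanding the determinant from the last row gives the recurrence that defines the constraint polynomial of the AQRM. Hence $P_{N,N+2\eta}(\Delta^2)=P^{(N,\eta)}_N(4g^2,\Delta^2)$ in the notation of \cite{KRW,RW1}.

The classification of multiplicities in the next proposition is known for the AQRM \cite{KRW} and for $\mu=\frac12,\frac32$ \cite{RW1,RW2}. We give a short proof for the whole family, which also yields the signature that we need.

\begin{prop}\label{prop:ker}
Let $D\ne0$ and let $\cK$ be the space of solutions of \eqref{eq:sys} in the domain of $H_\gamma(D)$. Then $\dim\cK\le1$ unless $p,q\in\Z_{\ge0}$. If $p=N$ and $q=M$ lie in $\Z_{\ge0}$ and $\cK\ne0$, one of the following holds.
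\begin{enumerate}
\item[(J)] $P_{N,M}(D^2)=0$, $\dim\cK=2$, and the form $\re\ip uv$ on $\cK$ has signature $(1,1)$.
\item[(NJ)] $P_{N,M}(D^2)\ne0$ and $\dim\cK=1$. The components $u,v$ vanish at $w=-1$ to orders at least $N,N+1$, and at $w=1$ to orders at least $M+1,M$.
\end{enumerate}
Conversely, $P_{N,M}(D^2)=0$ implies {\rm(J)}.
\end{prop}

\begin{proof}
Let $u_n,v_n$ be the coordinates in the basis $e_n$. The first equation reads $(n-p)u_n=-Dv_n$. If $p\notin\Z_{\ge0}$, eliminating $u$ leaves a three-term recurrence that determines $v$ from $v_0$. The case $q\notin\Z_{\ge0}$ is symmetric.

Now let $p=N$. Then $v_N=0$, and \eqref{eq:sys} is equivalent to this condition together with
\[
((Y-q)v)_n=\frac{D^2v_n}{n-N},\quad u_n=-\frac{Dv_n}{n-N}\quad(n\ne N),\qquad Du_N=a_Nv_{N-1}+a_{N+1}v_{N+1}.
\]
The equations for $v$ with $n<N$ and with $n>N$ are decoupled. So $\cK=\cK_-\oplus\cK_+$, where $v$ is supported in $n<N$ on $\cK_-$ and in $n>N$ on $\cK_+$. Both spaces have dimension at most one, and
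\begin{equation}\label{eq:judd}
\cK_-\ne0\iff P_{N,q}(D^2)=0 .
\end{equation}
If also $q=M$, the basis $f_n$ gives a second decomposition $\cK=\cK'_-\oplus\cK'_+$, according to whether $u$ is supported in $n<M$ or in $n>M$.

On $\cK$ we have the Hermitian form
\[
\ip u{(X-N)u}=-D\ip uv=\ip v{(Y-M)v}.
\]
The left side shows that it is negative on $\cK_-$ and positive on $\cK_+$, and the right side shows the same for $\cK'_\pm$. By Sylvester's law of inertia, $\dim\cK_\pm=\dim\cK'_\pm$.

Suppose that $\cK_-\ne0$ and $\cK_+=0$. Then $\cK_-=\cK'_-$, so some $v\ne0$ is a finite combination both of the $e_n$ and of the $f_n$. The second property makes the vectors $Y^kv$ linearly dependent. The first makes them independent, because $Y$ raises the top index by one. This is a contradiction, so $\cK_-\ne0$ implies (J).

In the remaining case $\cK=\cK_+=\cK'_+$. Then $u,v$ are supported in $n\ge N$, $n>N$ in the basis $e_n$, and in $n>M$, $n\ge M$ in the basis $f_n$. This gives the orders of vanishing in (NJ).
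\end{proof}

For $p=N$ and any real $q$, the elements of $\cK_-$ are the polynomial solutions of the Heun picture. These are the quasi-exact solutions of the $\eta$-NCHO and the Juddian solutions of the AQRM.

We next show that case (NJ) cannot occur for small $D$. The proof uses a classical exchange of local exponents of the Heun ODE (see \cite{Ro}), which replaces $\mu$ by $2-\mu$. Put
\[
g_*=\max\{g^2-2\gamma,0\}.
\]
Thus $g_*=g^2$ for the AQRM, and $g_*=0$ whenever $\mu\le2$.

\begin{prop}\label{prop:NJ}
In case {\rm(NJ)}, if $N+1>g_*$ and $M+1>g_*$, then $D^2\ge(N+1-g_*)(M+1-g_*)$.
\end{prop}

\begin{proof}
By the orders of vanishing, we may write
\begin{align*}
u&=(w+1)^N(w-1)^{M+1}(1+\tau w)^{-N-\mu}(1-\tau w)^{1-M-\mu}\,\tilde v,\\
v&=(w+1)^{N+1}(w-1)^M(1+\tau w)^{1-N-\mu}(1-\tau w)^{-M-\mu}\,\tilde u,
\end{align*}
with $\tilde u,\tilde v$ holomorphic on $|w|<1/\tau$, and of exponential type if $\gamma=0$. Substituting in \eqref{eq:sys} and using $(1+\gamma)(1-\tau)=1$ gives
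\begin{equation}\label{eq:dual}
(\tilde X+N+1)\tilde u=-D\tilde v,\qquad(\tilde Y+M+1)\tilde v=-D\tilde u,
\end{equation}
where $\tilde X,\tilde Y$ are the operators \eqref{eq:XYw} with $g^2$ replaced by $2\gamma-g^2$. On Taylor coefficients they act by
\[
h_n\mapsto(l_n+r_n)h_n\pm(l_{n-1}h_{n-1}+r_{n+1}h_{n+1}),\qquad l_n=2\gamma-g^2+\gamma n,\quad r_n=(1+\gamma)n .
\]

Assume first that no $l_n$ vanishes. Use the norm $\|h\|^2=\sum\pi_n|h_n|^2$, with $\pi_0=1$ and $\pi_{n+1}|l_n|=\pi_nr_{n+1}$. For $h=\tilde u,\tilde v$ all the sums below converge at least geometrically. In $\re\ip h{\tilde Xh}$ and $\re\ip h{\tilde Yh}$, the term coupling $n$ and $n+1$ is
\[
\pm(\pi_{n+1}l_n+\pi_nr_{n+1})\re(\bar h_nh_{n+1}).
\]
It vanishes if $l_n<0$. If $l_n>0$, its modulus is at most $\pi_nl_n|h_n|^2+\pi_{n+1}r_{n+1}|h_{n+1}|^2$. Hence both real parts are at least $\sum\pi_n\min\{l_n,0\}|h_n|^2\ge-g_*\|h\|^2$. Now \eqref{eq:dual} gives
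\[
(N+1-g_*)\|\tilde u\|\le|D|\,\|\tilde v\|,\qquad(M+1-g_*)\|\tilde v\|\le|D|\,\|\tilde u\|,
\]
and we multiply these inequalities.

If $l_m=0$ for some $m$, the coefficients with $n>m$ satisfy a closed system. We apply the same argument to them, starting the weights at $\pi_{m+1}=1$, unless they all vanish. In that case we apply it to the coefficients with $n\le m$.
\end{proof}

\begin{thm}\label{thm:count}
Let $N,M\in\Z_{\ge0}$ with $N+1,M+1>g_*$, let $2\eta=M-N$, and suppose that
\[
0<D^2<(N+1-g_*)(M+1-g_*).
\]
Then
\begin{equation}\label{eq:count}
E_{N+M}(\gamma,D)\le\frac{N+M}2\le E_{N+M+1}(\gamma,D).
\end{equation}
Both inequalities are equalities if $P_{N,M}(D^2)=0$, and both are strict otherwise.
\end{thm}

\begin{proof}
Put $E=(N+M)/2$ and take $D>0$. By Propositions \ref{prop:ker} and \ref{prop:NJ}, within the given range $E$ is an eigenvalue only at the finitely many roots of $P_{N,M}(D^2)$. At such a root, the derivatives in $D$ of the two branches through $E$ are the eigenvalues of the form $2\re\ip uv$ on $\cK$. They have opposite signs, so the number of eigenvalues below $E$ is the same on both sides of the root.

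At $D=0$ there are $N+M$ eigenvalues below $E$, and $E$ has the eigenvectors $(e_N,0)$ and $(0,f_M)$. The two branches leave $E$ with slopes $\pm|\ip{e_N}{f_M}|$. If these are nonzero, there are exactly $N+M+1$ eigenvalues below $E$ for small $D>0$, and \eqref{eq:count} follows. By \eqref{eq:jac}, $\ip{e_N}{f_M}=0$ only if $\det(M-Y_N)=0$. For fixed $\gamma$ this determinant is a polynomial of degree $N$ in $g^2$, so \eqref{eq:count} extends to all $g$ by continuity.

Away from the roots, $E$ is not an eigenvalue and the inequalities are strict. At a root, one branch crosses $E$ upwards and one downwards. This is compatible with \eqref{eq:count} for nearby $D$ only if their indices are $N+M$ and $N+M+1$.
\end{proof}

\begin{rem}
The bound on $D$ is optimal in the limit $g,\gamma\to0$. There $X=Y=\hat n$, and the block $n=N+M+1$ has an eigenvalue that falls through $E$ at $D^2=(N+1)(M+1)$.
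\end{rem}

\begin{cor}\label{cor:weyl}
Let $\eta\in\R$ and $E=E_j(\gamma,D)$. If $0<|D|\le E-|\eta|-g_*$, then $|E-j/2|\le3/2$.
\end{cor}

\begin{proof}
The operator on the left of \eqref{eq:sys} decreases as $p$ and $q$ increase, and its $j$-th eigenvalue is $0$. Theorem \ref{thm:count} applies at $(\lfloor p\rfloor,\lfloor q\rfloor)$ and at $(\lceil p\rceil,\lceil q\rceil)$. Multiplicities are at most two, so $\lfloor p\rfloor+\lfloor q\rfloor\le j\le\lceil p\rceil+\lceil q\rceil+1$. Finally, $p+q=2E$.
\end{proof}

For the NCHO itself the hypothesis of Theorem \ref{thm:count} always holds.

\begin{cor}\label{cor:ncho}
Let $\alpha\ne\beta$ and $\eta=0$. Let $\lambda_0\le\lambda_1\le\cdots$ be the even eigenvalues $(\mu=\frac12)$ or the odd eigenvalues $(\mu=\frac32)$ of the NCHO. Then for every $N\ge0$
\[
\lambda_{2N}\le\frac{2\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta}\,(2N+\mu)\le\lambda_{2N+1}.
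\]
Equality holds on both sides if the middle value is a quasi-exact eigenvalue of that parity, and on neither side otherwise.
\end{cor}

\begin{proof}
Here $g_*=0$ and $0<D(N)=\epsilon(N+\mu/2)<N+1$. Apply Theorem \ref{thm:count} with $M=N$, together with \eqref{eq:pencil} and \eqref{eq:lambda}.
\end{proof}

\part{From the $\eta$-NCHO to the AQRM}\label{part:2}

\section{Iso-parallel confluence process: the main theorems}\label{sec:iso}

Fix an AQRM, that is, $g,\Delta>0$ and $\eta\in\R$, and put $E^R_j=E_j(0,\Delta)$. We let $t=\alpha\beta\to\infty$, so that $\gamma=\frac1{4t}+O(t^{-2})$, and take the $\eta$-NCHO with
\begin{equation}\label{eq:path}
a-\tfrac12=\mu=\frac{g^2}\gamma,\qquad\epsilon=\frac{2\Delta}\mu,\qquad\text{so that}\qquad D(E)=\Delta\Big(1+\frac{2\gamma E}{g^2}\Big).
\end{equation}
Then $a/t\to r=4g^2$ and $t\epsilon\to k=\Delta/(2g^2)$, while $\nu=\mu+2E$ moves in parallel with $a$. This is the iso-parallel confluence of \cite[\S8]{RW1} with parameters $r,k$. The two-photon covering of \cite{N2} corresponds instead to $H_\gamma(\Delta)$, with $D=\Delta$ constant.

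From now on $\gamma$ is small, and $c,C$ denote positive constants that depend only on $g,\Delta,\eta$, locally uniformly in $(g,\Delta)$. The same convention applies to $O(\cdot)$ and $\asymp$. Recall that $\theta=\frac12$ if $\eta\in\frac12\Z$ and $\theta=1$ otherwise, and put
\[
d_t(J)=\sup_{j\le J}|E^Q_j-E^R_j| .
\]

\begin{thm}\label{thm:main}
There are $t_0$ and $J_0$ such that the two-sided estimate \eqref{eq:main} for $d_t(J)$ holds for all $t\ge t_0$ and all $J_0\le J\le\infty$. In particular, $d_t(J)\to0$ as $t\to\infty$ if and only if $J=o(t^{3/2})$.
\end{thm}

\begin{thm}\label{thm:2p}
As $t\to\infty$,
\[
\sup_{j\ge0}|E_j(\gamma,\Delta)-E^R_j|\sim\frac{C_\eta}{(2gt)^{\theta/3}}\,\max_{y>0}\frac{|\sin y|}{y^{\theta/3}},\qquad
C_\eta=\begin{cases}\dfrac\Delta{\sqrt{2\pi g}},&\eta\in\frac12\Z,\\[3mm]\dfrac{\Delta^2}{2g|\sin2\pi\eta|},&\eta\notin\frac12\Z.\end{cases}
\]
The same asymptotic formula holds for $d_t(J)$ if $Jt^{-2/3}\to\infty$ and $Jt^{-7/6}\to0$.
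\end{thm}

\begin{rem}
A general iso-parallel process with $r,k>0$ amounts to replacing $g,\Delta$ in \eqref{eq:path} by $g+o(1)$, $\Delta+o(1)$. By \eqref{eq:loc} below, $E^R_j$ is continuous in $(g,\Delta)$ uniformly in $j$. So the criterion $J=o(t^{3/2})$ holds for every such process.
\end{rem}

\section{Variation of the eigenvalues}\label{sec:var}

In this section we bound the speed at which a given eigenvalue moves with $\gamma$. The first step is to show that each component of an eigenvector is spread out in the eigenbasis of the other diagonal block. We use the standard method of Tur\'an determinants.

\begin{lem}\label{lem:turan}
Let $|D|\le\Delta$, and let $(u,v)$ be a unit eigenvector of $H_\gamma(D)$ with large eigenvalue $E$. Put $\rho=\sqrt{E(1+\gamma E)}$, and let $N,M$ be integers nearest to $p,q$. Write $u=u_Ne_N+u^\perp$ and $v=\hat v_Mf_M+v^\perp$, with $u^\perp\perp e_N$ and $v^\perp\perp f_M$. Then
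\[
\|u^\perp\|+\|v^\perp\|+|(N-p)u_N|+|(M-q)\hat v_M|\le C\rho^{-1/2}.
\]
\end{lem}

\begin{proof}
Use coordinates in the basis $e_n$. From $(n-p)u_n=-Dv_n$ and the Cauchy--Schwarz inequality we get $\sum|u_n|\le C$. The second equation in \eqref{eq:sys} reads
\[
a_{n+1}v_{n+1}+a_nv_{n-1}=(b_n-q)v_n+Du_n .
\]
Consider the window $|n-E|\le c\rho$ with $c$ small. There $a_n\asymp\rho$, and the increments of $a_n$ and $b_n$ are $O(1)$. Moreover $z_n=(b_n-q)/a_n$ satisfies $|z_n|\le1$, because $b_n-q=(n-q)+2sn+x$ and $sn/a_n=O(\sqrt s)$. Hence $z_{n+1}-z_n=O(\rho^{-1})$ and
\[
v_{n+1}=z_nv_n-v_{n-1}+O\big(\rho^{-1}(|v_{n-1}|+|v_n|+|u_n|)\big).
\]

The form $|y|^2+|y'|^2-z_n\re(\bar yy')$ is uniformly positive definite, and it is invariant under $(y,y')\mapsto(y',z_ny'-y)$. Let $T_n$ be the square root of its value at $(v_{n-1},v_n)$. Then $|T_{n+1}-T_n|\le C\rho^{-1}(T_n+|u_n|)$. By Gronwall's inequality, $T_n\le C(T_m+\rho^{-1})$ for all $m,n$ in the window. Since $\sum_mT_m^2\le C$, averaging over $m$ gives $|v_n|\le C\rho^{-1/2}$ in the window.

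Inserting this in $(n-p)u_n=-Dv_n$, and using $\|v\|\le1$ outside the window, proves the bounds for $u$. The bounds for $v$ follow by symmetry.
\end{proof}

The lemma gives $|u_N|^2+|\hat v_M|^2=1-O(\rho^{-1})$, so $E$ lies within $C\rho^{-1/2}$ of $(\Z+\eta)\cup(\Z-\eta)$. Letting $D$ increase from $0$ to $\Delta$, we obtain by continuity, for large $j$,
\begin{equation}\label{eq:loc}
|E_j(\gamma,\Delta)-E^0_j|\le C\big(j(1+\gamma j)\big)^{-1/4}.
\end{equation}

\begin{prop}\label{prop:low}
For all $j\ge0$ we have $|E^Q_j-j/2|\le C$ and
\[
|E_j(\gamma,\Delta)-E^R_j|+|E^Q_j-E^R_j|\le C\gamma(j+1)^{(3-\theta)/2}.
\]
\end{prop}

\begin{proof}
We have $|E^Q_j-E^0_j|\le|D(E^Q_j)|\le\Delta+\epsilon|E^Q_j|$. This proves the first claim for bounded $j$, and shows that $E^Q_j$ is large when $j$ is large. In that case Corollary \ref{cor:weyl} applies. It follows that $|E^Q_j-E_j(\gamma,\Delta)|\le\epsilon|E^Q_j|\le C\gamma(j+1)$. Since $(3-\theta)/2\ge1$, it remains to treat $E=E_j(\gamma,\Delta)$.

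In the basis $e_n$ only $Y$ depends on $\gamma$. So, outside a discrete set of $\gamma>0$, we have $\partial_\gamma E=\ip v{Y'v}$ for a unit eigenvector $(u,v)$. By \eqref{eq:jac}, $Y'$ is tridiagonal with entries $O((n+1)^{3/2})$. Interpolating the inequality $\|(X+1)h\|\le C\|(Y+1)h\|$, we get
\[
|\ip h{Y'h'}|\le C\|(Y+1)^{3/4}h\|\,\|(Y+1)^{3/4}h'\| .
\]
For bounded $j$ this gives $|\partial_\gamma E|\le C$.

For large $j$ we use Lemma \ref{lem:turan}. Since $\|(Y-q)v^\perp\|\le\Delta$, we have $\|(Y+1)v^\perp\|\le CE\rho^{-1/2}$, and hence $\|(Y+1)^{3/4}v^\perp\|\le CE^{3/4}\rho^{-1/2}$. Also $\ip{f_M}{Y'f_M}=0$, because the spectrum of $Y$ does not depend on $\gamma$. Therefore
\[
|\partial_\gamma E|\le CE^{3/2}\rho^{-1/2}\big(|\hat v_M|+\rho^{-1/2}\big).
\]
If $\eta\notin\frac12\Z$, one of $p,q$ is at distance at least $c$ from $\Z$. Exchanging the two components if necessary, we may assume that it is $q$, and then $|\hat v_M|\le C\rho^{-1/2}$. In all cases $|\partial_\gamma E|\le CE^{3/2}\rho^{-\theta}\le Cj^{(3-\theta)/2}$. Integration in $\gamma$ finishes the proof.
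\end{proof}

\section{Monodromy at high energy}\label{sec:mon}

An eigenfunction is single valued on every circle $w=Re^{i\varphi}$ with $1<R<1/\tau$. On such a circle put $u=h_+\chi_1$ and $v=h_-\chi_2$, where
\[
h_+=w^E(1+w^{-1})^p(1+\tau w)^{-p-\mu},\qquad h_-=w^E(1-w^{-1})^q(1-\tau w)^{-q-\mu}.
\]
Then \eqref{eq:sys} becomes
\begin{equation}\label{eq:circ}
\frac{d\chi}{d\varphi}=\mat{-i\eta&-iDk_+h_-/h_+\\-iDk_-h_+/h_-&i\eta}\chi,\qquad k_\pm=\frac1{(1+\gamma)(1\pm w^{-1})(1\pm\tau w)}.
\end{equation}
With $G=(g^2+\gamma E)/(1+\gamma)$ we have
\begin{equation}\label{eq:phase}
\log\frac{h_-}{h_+}=-2E\artanh\frac1w+2G\,\frac{\artanh\tau w}\tau+\eta\log\frac{1-w^{-2}}{1-\tau^2w^2}.
\end{equation}
The system \eqref{eq:circ} is $2\pi$-periodic, and its monodromy matrix $T$ has determinant one. If $E$ is an eigenvalue of $H_\gamma(D)$, then $e^{-2\pi iE}$ is an eigenvalue of $T$. Thus
\begin{equation}\label{eq:trace}
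\cos2\pi E=\tfrac12\tr T .
\end{equation}

We compute the trace from the following lemma. We shall need it when $\delta$ is small but $\delta\log\Lambda$ is large, so the logarithmic phase has to be kept.

\begin{lem}\label{lem:LZ}
Let $D\in\R$, $\Lambda\ge2$, $\delta=D^2/\Lambda$ and $\varepsilon=\delta^{1/2}+\Lambda^{-1/2}\log\Lambda$. Let $m_\pm$ be $2\pi$-periodic complex functions with $\|m_\pm\|_{C^1}\le K$ and $|m_+m_--1|\le K\Lambda^{-1/2}$. If $\varepsilon$ is small in terms of $K$ and $\eta$, the monodromy matrix $T$ of
\[
\chi'=\mat{-i\eta&-iDm_+e^{i\Lambda\sin\varphi}\\-iDm_-e^{-i\Lambda\sin\varphi}&i\eta}\chi
\]
satisfies
\[
\tfrac12\tr T=\cos2\pi\eta-2\pi\delta\Big(\cos2\pi\eta+\frac{A_+e^{i\Theta}-A_-e^{-i\Theta}}{2i}+O_{K,\eta}(\varepsilon)\Big),
\]
where $\Theta=2\Lambda+2\delta\log\Lambda$ and $A_\pm=m_+(\pm\frac\pi2)\,m_-(\mp\frac\pi2)$.
\end{lem}

\begin{proof}
On $I_1=[-\frac\pi2,\frac\pi2]$ put
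\[
F(\varphi)=-\frac D\Lambda-iD\int_0^\varphi e^{i\Lambda\sin y}\,dy,
\]
and on $I_2=I_1+\pi$ put $F(\varphi+\pi)=-\overline{F(\varphi)}$. Then $F'=-iDe^{i\Lambda\sin\varphi}$ on both intervals, and $F(-\varphi)=\overline{F(\varphi)}$ on $I_1$. Two integrations by parts give, on $I_1$,
\[
F=-\frac{De^{i\Lambda\sin\varphi}}{\Lambda\cos\varphi}+O\Big(\frac{|D|}{\Lambda^2\cos^3\varphi}\Big).
\]
We use this where $\cos\varphi\ge\Lambda^{-1/2}$, and the identity $|F'|=|D|$ elsewhere. We obtain
\[
|F|\le\frac{C|D|}{\sqrt\Lambda+\Lambda|\cos\varphi|},\qquad\int_{I_1}F'\bar F=-\int_{I_2}F'\bar F=i\Omega,\qquad\Omega=\delta\log\Lambda+O(\delta).
\]
The number $\Omega$ is real, because $\re F'\bar F=\frac12(|F|^2)'$ and $|F|$ is even on $I_1$. By stationary phase at the endpoint $\frac\pi2$ of $I_1$,
\[
\xi:=F(\tfrac\pi2-)=-iD\sqrt{\frac\pi{2\Lambda}}\,e^{i(\Lambda-\pi/4)}+O\Big(\frac{|D|}\Lambda\Big).
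\]

On each interval substitute $\chi=(I+V)\tilde\chi$, where
\[
V=\mat{0&m_+F\\-m_-\bar F&0},\qquad V^2=-m_+m_-|F|^2I .
\]
The derivative $V'$ equals the off-diagonal part of the system, up to an off-diagonal matrix of size $O(|F|)$. Therefore
\[
\tilde\chi'=\big[\diag(-i\eta-F'\bar F,\ i\eta-\bar F'F)+\mathcal E\big]\tilde\chi .
\]
The off-diagonal entries of $\mathcal E$ are $O(|F|+|D||F|^2)$, with integral $O(\delta^{1/2}\varepsilon)$. The diagonal entries are $O(\Lambda^{-1/2}|D||F|+|F|^2+|D||F|^3)$, with integral $O(\delta\varepsilon)$. The displayed diagonal matrix has a bounded propagator with bounded inverse, again because $\re F'\bar F=\frac12(|F|^2)'$. By the Dyson series, the propagator of $\tilde\chi$ across $I_k$ is $U_k(I+\mathcal E_k)$, where
\[
U_1=\diag\big(e^{-i(\pi\eta+\Omega)},e^{i(\pi\eta+\Omega)}\big),\qquad U_2=\diag\big(e^{-i(\pi\eta-\Omega)},e^{i(\pi\eta-\Omega)}\big),
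\]
and $\mathcal E_k$ has off-diagonal entries $O(\delta^{1/2}\varepsilon)$ and diagonal entries $O(\delta\varepsilon)$.

At $\frac\pi2$ the function $F$ jumps from $\xi$ to $-\xi$. At $\frac{3\pi}2\equiv-\frac\pi2$ it jumps from $-\bar\xi$ to $\bar\xi$. Let $V_k$ be the value of $V$ at the right end of $I_k$. There $\tilde\chi$ is multiplied by
\[
(I-V_k)^{-1}(I+V_k)=(1-2|\xi|^2)I+2V_k+O(\delta\varepsilon).
\]
Multiply the two propagators and the two jumps. A term with an odd number of off-diagonal factors has trace zero, so
\[
\tr T=2(1-4|\xi|^2)\cos2\pi\eta+4\tr(V_2U_2V_1U_1)+O(\delta\varepsilon).
\]
Finally,
\[
\tr(V_2U_2V_1U_1)=A_+\xi^2e^{2i\Omega}+A_-\bar\xi^2e^{-2i\Omega},\qquad\xi^2=\tfrac{i\pi}2\delta e^{2i\Lambda}+O(\delta\varepsilon),
\]
and the lemma follows.
\end{proof}

For real $E\ge1$ we now put
\[
\Lambda=4\sqrt{EG},\qquad\zeta=G^{3/2}E^{-1/2}\asymp E^{-1/2}+\gamma^{3/2}E .
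\]

\begin{prop}\label{prop:quant}
Let $E\ge1$ be an eigenvalue of $H_\gamma(D)$ with $|D|\le CG$, and let $\delta=D^2/\Lambda$. If $\zeta$ is small enough, then $\delta=O(\zeta)$ and
\[
\cos2\pi E=\cos2\pi\eta-2\pi\delta\Big(\cos2\pi\eta+\sin(2\Lambda+2\delta\log\Lambda)+O(\zeta^{1/3})\Big).
\]
\end{prop}

\begin{proof}
Take $R=\sqrt{E/G}$. Then $\tau R\le1/R$, $\zeta=E/R^3=G/R$ and $\Lambda=4\zeta R^2=4G^2/\zeta$. Since $G\ge c$, this shows that $R^{-1}$, $\Lambda^{-1}$ and $\delta$ are $O(\zeta)$, and that $R^{-1}\le2\Lambda^{-1/2}$.

The linear terms of \eqref{eq:phase} are $-2E/w+2Gw=i\Lambda\sin\varphi$. The remainder is $O(E/R^3+GR(\tau R)^2+R^{-2})=O(\zeta)$ in $C^1$. Also $k_\pm=1+O(R^{-1})$ in $C^1$. So \eqref{eq:circ} has the form required in Lemma \ref{lem:LZ}, with $m_\pm=1+O(\zeta)$, $m_+m_-=k_+k_-$ and $\varepsilon=O(\zeta^{1/3})$. We conclude by \eqref{eq:trace}.
\end{proof}

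\begin{cor}\label{cor:high}
There are $j_0$ and $c_0>0$ such that, for $j\ge j_0$ with $\gamma^{3/2}j\le c_0$,
\[
|E^Q_j-E^0_j|\le C(j^{-1/2}+\gamma^{3/2}j)^\theta,\qquad|E_j(\gamma,\Delta)-E^0_j|\le Cj^{-\theta/2}.
\]
In particular, $|E^R_j-E^0_j|\le Cj^{-\theta/2}$ for all $j\ge j_0$.
\end{cor}

\begin{proof}
Let $D=D(E^Q_j)$ or $D=\Delta$, so that $0<D\le C(1+\gamma j)$. For $0\le D'\le D$ the eigenvalue $E=E_j(\gamma,D')$ is within $D$ of $E^0_j$, hence comparable with $j$. Proposition \ref{prop:quant} gives $|\cos2\pi E-\cos2\pi\eta|\le CD^2/\Lambda$. So $E$ is within $C(D^2/\Lambda)^\theta$ of $(\Z+\eta)\cup(\Z-\eta)$. By continuity in $D'$, the nearby point of this set is always $E^0_j$.
\end{proof}

For $E=O(\gamma^{-2/3})$ we also need a version with complex parameters. For a large integer $n$ put
\[
\Lambda_n=4g\sqrt n,\qquad y=2\gamma n^{3/2}/g .
\]

\begin{prop}\label{prop:cplx}
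Fix $K>0$, and let $D$ be either $\Delta$ or the function $D(E)$ of \eqref{eq:path}. On the circle $R=\sqrt n/g$,
\begin{equation}\label{eq:cplx}
\tfrac12\tr T=\cos2\pi\eta-\frac{2\pi\Delta^2}{\Lambda_n}\Big(\cos2\pi\eta+\sin(2\Lambda_n+2y)+r_n(E,y)\Big),
\end{equation}
where $r_n$ is holomorphic on $\{|E-n|\le2,\ |y|\le K\}\subset\C^2$ and tends to $0$ uniformly as $n\to\infty$.
\end{prop}

\begin{proof}
The coefficients of \eqref{eq:circ} are holomorphic in $(E,\gamma)$ by \eqref{eq:phase}. In the given range, $D/\Delta$ and $k_\pm$ are $1+O(n^{-1/2})$, and
\[
\log(h_-/h_+)=i\Lambda_n\sin\varphi+ye^{i\varphi}+O(n^{-1/2}),
\]
all in $C^1$. Apply Lemma \ref{lem:LZ} with $\Delta$ in place of $D$, with $\Lambda=\Lambda_n$, and with $m_\pm=\exp(\pm ye^{i\varphi})(1+O(n^{-1/2}))$. Then $A_\pm=e^{\pm2iy}+o(1)$ and $\delta\log\Lambda_n=o(1)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

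\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\gamma\asymp t^{-1}$. The upper bounds follow from the second estimate of Proposition \ref{prop:low} for $j\le\gamma^{-2/3}$, from Corollary \ref{cor:high} for $\gamma^{-2/3}\le j\le c_0\gamma^{-3/2}$, and from the bounds $E^Q_j,E^R_j=j/2+O(1)$ for larger $j$.

Since $d_t(J)$ is nondecreasing in $J$, it suffices to prove the lower bounds in two ranges, each defined with a small constant $c$.

\smallskip
\emph{The range $J_0\le J\le c\gamma^{-2/3}$.} The increments of $\Lambda_n$ tend to zero, while its variation over $[J/8,J/4]$ tends to infinity with $J$. So if $J_0$ is large, there is an $n$ in this interval with $|\cos2\Lambda_n|\ge\frac34$. Choose $j\le J$ with $|E^0_j-n|\le\frac12$, and put $E=E^Q_j$, $E'=E^R_j$. For $c$ small we have $y\le\frac1{10}$, and hence
\[
|\sin(2\Lambda_n+2y)-\sin2\Lambda_n|=2\sin y\,|\cos(2\Lambda_n+y)|\ge y .
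\]
By Corollary \ref{cor:high}, both $E$ and $E'$ are within $Cn^{-\theta/2}$ of $E^0_j$. Cauchy's estimates in Proposition \ref{prop:cplx}, with $K=1$, give $|r_n(E,y)-r_n(E',0)|\le o(1)(y+|E-E'|)$. Subtracting \eqref{eq:trace} at $(E,y)$ and at $(E',0)$, we find
\[
c\,n^{-1/2}y\le|\cos2\pi E-\cos2\pi E'|+n^{-1/2}|E-E'|\le Cn^{-(1-\theta)/2}|E-E'| .
\]
For $\theta=\frac12$, the last step uses $\sin2\pi E^0_j=0$. Hence $|E-E'|\ge cn^{-\theta/2}y\asymp\gamma J^{(3-\theta)/2}$.

\smallskip
\emph{The range $\gamma^{-7/6}\le J\le c\gamma^{-3/2}$.} For $E\asymp J$ and $D=D(E)$ we have $G\asymp D\asymp\gamma J$ and $\delta\asymp\zeta\asymp\gamma^{3/2}J$. As a function of $E$, the phase $\Theta=2\Lambda+2\delta\log\Lambda$ has derivative
\[
\Theta'=2\Lambda'+O\big(\gamma^{3/2}\log(1/\gamma)\big)\asymp\sqrt\gamma .
\]
Since $E^Q_j=j/2+O(1)$, the numbers $\Theta(E^Q_j)$ with $J/2\le j\le J$ move in steps $O(\sqrt\gamma)$ across an interval of length $\asymp\sqrt\gamma J$, which tends to infinity. Thus $|\cos2\pi\eta+\sin\Theta|\ge\frac12$ for some such $j$. For $c$ small, Proposition \ref{prop:quant} then gives $|\cos2\pi E^Q_j-\cos2\pi E^0_j|\ge\delta$, and therefore
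\[
|E^Q_j-E^0_j|\ge c\,\delta^\theta\asymp(\gamma^{3/2}J)^\theta\ge\gamma^{\theta/3}.
\]
On the other hand, $|E^R_j-E^0_j|\le CJ^{-\theta/2}=o(\gamma^{\theta/3})$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2p}]
Write $E_j=E_j(\gamma,\Delta)$ and let $K$ be large. We first discard the indices outside the window $K^{-1}\gamma^{-2/3}\le j\le K\gamma^{-2/3}$. Below the window, Proposition \ref{prop:low} gives $|E_j-E^R_j|\le CK^{-1}\gamma^{\theta/3}$. For $K\gamma^{-2/3}\le j\le c_0\gamma^{-3/2}$, Corollary \ref{cor:high} gives the bound $CK^{-\theta/2}\gamma^{\theta/3}$. For larger $j$, we have $|E_j-E^0_j|\le C\gamma^{1/2}$ by \eqref{eq:loc}, and $|E^R_j-E^0_j|\le C\gamma^{3\theta/4}$. Both are $o(\gamma^{\theta/3})$.

Inside the window, choose $n$ with $|E^0_j-n|\le\frac12$ and solve \eqref{eq:trace} and \eqref{eq:cplx} for $E_j$. If $\eta\notin\frac12\Z$, we obtain
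\[
E_j-E^0_j=\frac{\Delta^2}{\Lambda_n\sin2\pi E^0_j}\big(\cos2\pi\eta+\sin(2\Lambda_n+2y)+o(1)\big).
\]
If $\eta\in\frac12\Z$, we obtain
\[
E_j-E^0_j=\pm\Delta\sqrt{\frac2{\pi\Lambda_n}}\,\Big(\big|\cos\big(\Lambda_n+y-\tfrac\pi4\cos2\pi\eta\big)\big|+o(1)\Big),
\]
and by Theorem \ref{thm:count} the sign depends only on $j$. The same formulas with $y=0$ hold for $E^R_j$. Now
\[
\max_{z\in\R}|\sin(z+2y)-\sin z|=2|\sin y|,\qquad\max_{z\in\R}\big||\cos(z+y)|-|\cos z|\big|=|\sin y| .
\]
Hence in both cases
\[
|E_j-E^R_j|\le C_\eta n^{-\theta/2}(|\sin y|+o(1)),\qquad n^{-\theta/2}=\Big(\frac{2\gamma}{gy}\Big)^{\theta/3}.
\]
This bound is asymptotically attained near any given $y$. Indeed, as $n$ runs over an interval of length $\gamma^{-1/2}$ in the window, $y$ changes by $o(1)$, while $\Lambda_n$ becomes dense modulo $2\pi$. Since $2\gamma/g\sim1/(2gt)$, the first statement follows on letting $K\to\infty$.

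The same argument applies to $E^Q_j$. The only change is the term $\gamma^{3/2}j$ in Corollary \ref{cor:high}, which is $o(\gamma^{1/3})$ for $j\le J=o(t^{7/6})$.
\end{proof}

\part{Consequences of the covering}\label{part:3}

\section{Descent of eigenfunctions and spectral zeta functions}\label{sec:desc}

We keep the setting \eqref{eq:path}. The next result answers, in the confluent limit, the question of \cite[\S1]{RW1} about partition functions and spectral zeta functions.

\begin{cor}
As $t\to\infty$ the following statements hold.
\begin{enumerate}
\item $Q\to H_0(\Delta)$ in the norm resolvent sense. In particular, for each eigenvalue of the AQRM, the sum of the eigenprojections of the $E^Q_j$ that converge to it tends in norm to its eigenprojection.
\item For $b>0$, $\sum_je^{-bE^Q_j}=\sum_je^{-bE^R_j}+O(t^{-1})$.
\item Let $z_0>-E^R_0$. The difference of spectral zeta functions
\[
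\sum_j\big\{(E^Q_j+z_0)^{-z}-(E^R_j+z_0)^{-z}\big\}
\]
is holomorphic for $\re z>0$ and tends to $0$ locally uniformly there. It is $O(t^{-1})$ for $\re z>(3-\theta)/2$.
\end{enumerate}
The same statements hold with $H_\gamma(\Delta)$ in place of $Q$.
\end{cor}

\begin{proof}
We have $W=I+O(\gamma)$ and $\frac\mu2(W^{-1}-I)=\Delta\sigma_x+O(\gamma)$. Together with \eqref{eq:rel}, this gives $\|(Q-H_0(\Delta))(\hat n+1)^{-1}\|\le C\sqrt\gamma$, which proves (1). For (2) and (3), Proposition \ref{prop:low} gives $|E^Q_j-E^R_j|\le C\min\{1,t^{-1}(j+1)^{(3-\theta)/2}\}$, and both eigenvalues are $j/2+O(1)$. Apply the mean value theorem to each term and use dominated convergence. The proof for $H_\gamma(\Delta)$ is the same.
\end{proof}

\section{Ascent of Juddian solutions}\label{sec:asc}

Convergence alone would allow a crossing of the AQRM to be a limit of avoided crossings. We finish by showing that crossings lift exactly. Part (1) below removes the compatibility equation from \cite[Theorem 10.1]{RW1}. Part (2) continues the lift all the way to the operator $Q^{(\eta)}$ on $L^2(\R)\otimes\C^2$. For the symmetric Rabi model, the indices in (2) were identified in \cite{BL}.

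We use $(s,x)$, with $s\ge0$ and $x>0$, as coordinates in place of $(\gamma,g)$. The models with a fixed $\mu\in(0,\infty]$ form the ray $x/s=\mu$, and $\mu=\infty$ is the AQRM.

\begin{thm}\label{thm:asc}
\begin{enumerate}
\item Let $\eta\in\R$, $g,\Delta>0$ and $P^{(N,\eta)}_N(4g^2,\Delta^2)=0$. There is an analytic function $D_\gamma$ of $\gamma$ near $0$, with $D_0=\Delta$, such that for small $\gamma>0$ the $\eta$-NCHO with
\[
a-\tfrac12=\mu=g^2/\gamma,\qquad\epsilon=2D_\gamma/(\mu+2N+2\eta)
\]
has the quasi-exact eigenvalue $E=N+\eta$. This eigenvalue is double if $\eta\in\frac12\Z$ and simple otherwise. The polynomial solution converges to the Juddian solution as $\gamma\to0$.
\item Let $M\ge N\ge1$ be integers and $2\eta=M-N$. The set of $(s,x,D)$ with $D>0$ at which $(N+M)/2$ is a double eigenvalue of $H_\gamma(D)$ consists of $N$ disjoint connected analytic surfaces. Over each ray $\mu\in(0,\infty]$, each surface has exactly one arc. On all of them the crossing is between $E_{N+M}$ and $E_{N+M+1}$. Every point with $\mu<\infty$ is a double eigenvalue of an $\eta$-NCHO of type $\mu+\frac12$.
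\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $q=N+2\eta$. At $\gamma=0$, the number $\Delta^2$ is a simple eigenvalue of $\cJ_{N,q}$, and the entries of this matrix are analytic in $\gamma$. So the eigenvalue continues analytically to $D_\gamma^2$, together with its eigenvector. Now apply \eqref{eq:judd} and \eqref{eq:pencil}. Since $Y\ge0$ and $\Delta^2>0$, we have $q>0$, and the multiplicity is given by Proposition \ref{prop:ker}.

(2) By Proposition \ref{prop:ker}, the set is the union of the graphs $D^2=y_k(s,x)>0$, where $y_1<\dots<y_N$ are the eigenvalues of $\cJ_{N,M}$. The number of positive $y_k$ equals the number of eigenvalues of $Y_N$ below $M$. Near $(s,x)=(0,0)$ this number is $N$.

Let $\Upsilon$ be an eigenvalue of $Y_N$ with unit eigenvector $h$. From \eqref{eq:jac} and the first order perturbation formula,
\[
(s\partial_s+x\partial_x)\Upsilon=\frac{(1+2s)\Upsilon+x-\ip h{X_Nh}}{2(1+s)} .
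\]
This is positive when $\Upsilon\ge M$, since $X_N\le N-1$. So along a ray the eigenvalues of $Y_N$ cross $M$ only upwards. They all tend to infinity. Indeed, $\xi^{-1}Y_N(\xi s,\xi x)$ has a positive semidefinite limit as $\xi\to\infty$, and its determinant is $\prod_{n<N}(x+sn)>0$ for every $\xi$. Therefore each $y_k$ is positive precisely on a bounded initial segment of each ray. This proves the assertions on surfaces and arcs.

The multiplicity is exactly two on each surface, so the indices of the crossing levels are constant on it. Since $Y\ge0$, we have $D^2\le NM$. Near $(s,x)=(0,0)$ the number $g_*$ is small, so Theorem \ref{thm:count} applies there and identifies the indices. Finally, $D\le\sqrt{NM}<(N+M+\mu)/2$, so $\epsilon=2D/(N+M+\mu)$ is smaller than $1$ and defines an $\eta$-NCHO.
\end{proof}

Taking $\mu=\frac12$, $\frac32$ and $\infty$, we obtain bijections between three sets: the arcs of even-even crossings of $Q^{(\eta)}$, the arcs of odd-odd crossings of $Q^{(\eta)}$, and the arcs of crossings of the AQRM. These bijections preserve the normalized eigenvalue and the indices of the levels. The indices also settle a question raised in \cite[\S11]{RW1}.

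\begin{cor}
Let $g,\Delta>0$ and $\eta\in\frac12\Z$. The lowest $2|\eta|+2$ eigenvalues of the AQRM are simple.
\end{cor}

\begin{proof}
We may assume $\eta\ge0$. By Proposition \ref{prop:ker}, a double eigenvalue has $p=N\ge1$ and $q=M=N+2\eta$. By Theorem \ref{thm:asc}, its lower index is $N+M\ge2\eta+2$.
\end{proof}

\end{document}
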